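# Optimal regularization of ODEs by space-filling paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how regular a path $w$ in $\mathbb R^d$, $d\ge2$, can be if it restores uniqueness in $\dot x=b(x)+f(t)+\dot w$ for all $\beta$-Hölder drifts $b$ and all bounded forcings $f$ at once. The critical Hölder exponent $\alpha$ is given by $1/\alpha=\max\{d,\,d+1/d-\beta\}$. For smaller $\alpha$ we construct an explicit space-filling path that always yields a Lipschitz flow. For larger $\alpha$, every path admits arbitrarily small $b$ and $f$ for which uniqueness fails. For bounded measurable drifts in the plane the critical exponent is $2/5$.

## 1. Introduction

We consider the perturbed ordinary differential equation
$$x_t=x_0+\int_0^t\big(b(x_r)+f_r\big)\,dr+w_t-w_0,\qquad t\in[0,1],\tag{1.1}$$
in $\mathbb R^d$, $d\ge2$. Here $w$ is a fixed continuous path, $f\in L^\infty([0,1];\mathbb R^d)$ is a forcing, and the drift $b$ belongs to $\mathcal C^\beta$. For $\beta\in(0,1)$ this is the space of bounded $\beta$-Hölder vector fields, and $\mathcal C^0$ is the space of bounded Borel vector fields.

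When $w=0$, uniqueness can fail for every $\beta<1$, but a sufficiently rough $w$ restores it. We say that $w$ *regularizes* $\mathcal C^\beta$ if (1.1) has exactly one solution for every $b\in\mathcal C^\beta$, every $f\in L^\infty$ and every $x_0$. In particular the drift may be chosen with full knowledge of $w$. Allowing a forcing amounts to asking that the effect survive Lipschitz perturbations of $w$.

Our main result identifies how much roughness is needed.

**Theorem 1.1.** *Let $d\ge2$, $\alpha\in(0,1)$, $\beta\in[0,1)$, and set*
$$p_*=\max\Big\{d,\ d+\frac1d-\beta\Big\}.$$

1. *If $1/\alpha>p_*$, there is an explicit path $w\in C^\alpha([0,1];\mathbb R^d)$ that regularizes $\mathcal C^\beta$. Moreover, any two solutions with the same $b$ and $f$ satisfy*
$$\sup_t|x_t-\tilde x_t|\le C|x_0-\tilde x_0|,\tag{1.2}$$
*where $C$ depends only on $w$, $\beta$, $\|b\|_{\mathcal C^\beta}$ and $\|f\|_\infty$.*
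2. *If $1/\alpha<p_*$, no $\alpha$-Hölder path regularizes $\mathcal C^\beta$. More precisely, for every $w\in C^\alpha([0,1];\mathbb R^d)$ there are a continuous, compactly supported $b$ and a continuous $f$, with $\|b\|_{\mathcal C^\beta}+\|f\|_\infty$ arbitrarily small, such that (1.1) has two distinct solutions from some $x_0$.*

For bounded measurable drifts the critical exponent is therefore $\alpha=d/(d^2+1)$. When $\beta>1/d$ the critical exponent is $1/d$, and it is attained by a classical curve.

**Corollary 1.2.** *The $d$-dimensional Hilbert curve regularizes $\mathcal C^\beta$, with the bound (1.2), if $\beta>1/d$. It does not regularize $\mathcal C^\beta$ if $\beta<1/d$.*

**Remark 1.3.** Part (1) includes the unforced equation $f=0$, but the proof of part (2) uses the forcing. Without forcing, the condition $1/\alpha\ge d$ is still necessary for bounded drifts. Indeed, if $\alpha>1/d$, then $\Gamma=w([0,1])$ is a null set. By Fubini's theorem there is $e\neq0$ with $w_t+te\notin\Gamma$ for a.e. $t$. Both $w_t$ and $w_t+te$ then solve (1.1) with $b=e\mathbf 1_{\mathbb R^d\setminus\Gamma}$ and $f=0$. So for the unforced problem with bounded drifts, we locate the critical value of $1/\alpha$ only within $[d,d+1/d]$.

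### 1.1. Context of our result

Davie [5] proved that, for a given bounded drift, almost every Brownian path gives uniqueness. Catellier and Gubinelli [3] obtained the corresponding result for fractional Brownian motion of Hurst index $H$ and $\beta>1-1/(2H)$. Galeati and Gubinelli [6] treated prevalent Hölder paths. In these statements the exceptional set of paths depends on $b$. The problem of removing this dependence in the Hölder scale is raised in [3].

Results that hold for all drifts at once come from the regularity of the occupation measure of $w$ [3, 7, 9, 13]. Harang and Perkowski [9] show that fractional Brownian local time belongs to $C^\gamma_tH^\lambda_x$ for some $\gamma>1/2$ whenever $0<\lambda<1/(2H)-d/2$. Combined with the uniqueness criterion of [3], this handles all continuous $b\in\mathcal C^\beta$ when
$$1/H>d+3-2\beta .$$
Prevalent Hölder paths have the same Sobolev regularity of local times [7]. We know of no better range in the literature. For bounded continuous drifts in the plane it requires $\alpha<1/5$, against $\alpha<2/5$ in Theorem 1.1.

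These paths are random or generic. Sharp space-time regularity of local times of deterministic functions is singled out as an open problem in [9]. The behaviour of such properties under additive perturbations is the subject of a conjecture in [3], studied further in [7]. Lemma 3.2 below gives explicit paths whose local times stay regular under all Lipschitz perturbations, and Lemma 4.3 shows that the exponent is optimal.

On the negative side, Hess-Childs and Rowan [10] construct random planar drifts in $L^\infty_tC^\beta_x$ that produce non-uniqueness for any given $\alpha$-Hölder path when $1/\alpha<2(1-\beta)$. Their drifts are time dependent and independent of the path. In Theorem 1.1 the spatially varying part of the drift is autonomous, and it is adapted to the path.

The following heuristic explains the value of $p_*$. At resolution $\delta$, a bounded drift can shift pieces of the path of duration $\delta$ relative to one another. If a local time exists, such a piece typically covers a volume of at least $\delta$. By isoperimetry, its boundary then meets at least $\delta^{1-1/d}\delta^{1-d}$ cells of size $\delta$. Hölder continuity forces the path to spend time $\delta^{1/\alpha}$ in each of them. There are $\delta^{-1}$ pieces, and a $\mathcal C^\beta$ drift can have gradient $\delta^{\beta-1}$ on these cells. The total logarithmic stretching is $\delta^{1/\alpha+\beta-d-1/d}$, which diverges when $1/\alpha<d+1/d-\beta$.

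**Perspectives.** We do not know whether part (2) holds with $f=0$. The endpoint $1/\alpha=p_*$ is left open for $\beta\le1/d$, as is the threshold for distributional drifts.

### 1.2. About the proof

The heuristic suggests that an optimal path should fill space as tightly as possible in the bulk, and be as fast as Hölder continuity allows near the boundary of each piece. In Section 2 we prescribe occupation densities with this structure and realize them by piecewise linear approximations. Refining a path by repeated traversals while keeping its occupation measure fixed is a device used in one dimension by Colombo, Coti Zelati and Widmayer [4], in their construction of rough shear flows. We combine it with overlapping cubes and unequal time steps.

In Section 3 we show that the resulting local times stay regular under Lipschitz perturbations. Uniqueness then follows by Young integration, in the spirit of [3, 9].

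In Section 4 we find, for an arbitrary Hölder path, many points where it passes next to an empty ball. The principle that the edge of the range limits the smoothness of a local time is classical; see [8] and [9, Section 2.1]. We separate these points by an averaging argument of Marstrand type [12] and use them to build a drift that stretches strongly at one scale. A sequence of such drifts separates two solutions from a common initial point.

### 1.3. Notation

We write $p=1/\alpha$ and $\sigma=1-\beta$. The *occupation measure* of a path $x$ on an interval $J$ is the image under $x$ of Lebesgue measure on $J$.

Let $P_j$, $j\ge0$, be Littlewood–Paley projections with real even kernels. For $j\geq1$ their Fourier support lies in $\{2^{j-1}\le|k|\le2^{j+1}\}$. We use the Besov space $X=B^\sigma_{1,1}$, with norm
$$\|\mu\|_X=\sum_{j\ge0}2^{j\sigma}\|P_j\mu\|_{L^1}.$$
Bernstein's inequalities [2] give, for smooth $g$ with bounded derivatives and $1/q=1-\sigma/d$,
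$$\Big|\int\nabla g\,d\mu\Big|\lesssim\|g\|_{\mathcal C^\beta}\|\mu\|_X,\qquad\|\mu\|_{L^1}+\|\mu\|_{L^q}\lesssim\|\mu\|_X.\tag{1.3}$$
They also give
$$\|\mu-\mu(\cdot-h)\|_X\lesssim\sum_j2^{j\sigma}\min\{1,2^j|h|\}\,\|P_j\mu\|_{L^1}.\tag{1.4}$$

## 2. Construction of the paths

Assume $p>p_*$ and fix $\eta$ with
$$\max\{0,1/d-\beta\}<\eta<\min\{\sigma,p-d\}.$$
Put $K=2^{d+1}$ and choose an integer $B\ge2$ such that
$$B^{p-d-\eta}\ge2^dK,\qquad B^{d(\eta+\beta)-1}\ge K.\tag{2.1}$$
Set $r_n=B^{-n}$, $N=K(2B-1)^d$ and $\ell=K^{-1}B^{-d}$. Implicit constants in this section may depend on these parameters, but not on $n$.

A *cube of generation $n$* is a set $Q=z+[-r_n,r_n]^d$ with $z\in r_n\mathbb Z^d$. Its *children* are the $(2B-1)^d$ cubes of generation $n+1$ contained in it. They cover $Q$, and each point is interior to at most $2^d$ of them. We start from $Q_0=[-1,1]^d$.

For $Q$ of generation $n$, define
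$$g_Q(x)=c_0\,2^{-dn}\Big(\sum_\Pi\operatorname{dist}(x,\Pi)^{-1}\Big)^{-\eta}$$
in the interior of $Q$, and $g_Q=0$ elsewhere. Here $\Pi$ runs over the hyperplanes containing the faces of $Q$, and $c_0$ is chosen so that $\int g_{Q_0}=1$. Each child satisfies $g_{Q'}\le2^{-d}g_Q$. Hence
$$G_Q:=\sum_{Q'\text{ child of }Q}g_{Q'}\le g_Q.\tag{2.2}$$

For each child choose a smooth function $\phi_{Q,Q'}:\mathbb R^d\to[0,1]$ such that:

- $\sum_{Q'}\phi_{Q,Q'}=1$ on $Q$;
- $\phi_{Q,Q'}$ vanishes on $Q\setminus Q'$ and outside the concentric double $2Q'$;
- $|\nabla^k\phi_{Q,Q'}|\lesssim r_{n+1}^{-k}$ for $k\le2$.

Tensor products of a standard partition of unity on the line will do, after adding to each of the two outermost bumps its outer neighbour.

To each chain $\mathbf Q=(Q_0,\dots,Q_n)$ of successive children we associate a density. Set $F_{(Q_0)}=g_{Q_0}$ and
$$F_{(\mathbf Q,Q')}=g_{Q'}+\phi_{Q_n,Q'}\,\big(F_{\mathbf Q}-G_{Q_n}\big).\tag{2.3}$$
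By (2.2) and induction, $F_{\mathbf Q}$ is supported in $Q_n$ and
$$g_{Q_n}\le F_{\mathbf Q}\le c_0,\qquad\sum_{Q'}F_{(\mathbf Q,Q')}=F_{\mathbf Q}.\tag{2.4}$$

**Lemma 2.1.** *For every chain $\mathbf Q=(Q_0,\dots,Q_n)$ and every $j\ge0$, with $r=r_n$,*
$$\|P_jF_{\mathbf Q}\|_{L^1}\lesssim(n+1)\min\big\{r^d,\ r^{d-2}2^{-2j}+r^{d-1}2^{-j(1+\eta)}\big\}.$$

*Proof.* By (2.4), $\|F_{\mathbf Q}\|_{L^1}\lesssim r^d$. This gives the first bound, and also the second when $j=0$.

Iterating (2.3), we write $F_{\mathbf Q}$ as a sum of $O(n+1)$ terms $u=\pm\psi g_R$. Here $R$ is a cube of generation at most $n$, and $\psi$ is supported in $2Q_n$ with $|\nabla^k\psi|\lesssim r^{-k}$ for $k\le2$. Indeed, for the term $g_{Q_n}$ we insert a cutoff. In all other terms $\psi$ is a product of functions $\phi$ of distinct generations, including the last one, and $\sum_{m\le n}r_m^{-1}\le2r^{-1}$.

Let $D(x)=\operatorname{dist}(x,\partial R)$. Inside $R$ we have $D\le1$ and $|\nabla^kg_R|\lesssim D^{\eta-k}$ for $k\le2$. Also
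$$|\{x\in3Q_n:D(x)\le\lambda\}|\lesssim r^{d-1}\lambda\qquad\text{for all }\lambda>0.$$
For $|h|\le r$, the second difference $\Delta_h^2u=u(\cdot+h)-2u+u(\cdot-h)$ is supported in $3Q_n$. It is $O(|h|^\eta)$ where $D\le2|h|$, and $O(|h|^2(r^{-2}+D^{\eta-2}))$ elsewhere. Since $\eta<1$, integration gives
$$\|\Delta_h^2u\|_{L^1}\lesssim r^{d-2}|h|^2+r^{d-1}|h|^{1+\eta}.$$
For $|h|>r$ the same bound follows from $\|u\|_{L^1}\lesssim r^d$.

For $j\ge1$ the kernel $k_j$ of $P_j$ is even and has mean zero. Thus $P_ju=\frac12\int k_j(h)\Delta_h^2u\,dh$, and the claim follows. ∎

We now define nested partitions $\mathcal I_n$ of $[0,1]$ into $N^n$ intervals, together with continuous paths $w^{(n)}$. Each $I\in\mathcal I_n$ carries a chain $\mathbf Q(I)$, with last cube $Q(I)$, and the density
$$L_I=K^{-n}F_{\mathbf Q(I)}.$$
We maintain the following properties: $|I|=\int L_I$, and $w^{(n)}$ is affine on $I$ with values in $Q(I)$. To start, take $\mathcal I_0=\{[0,1]\}$ and $w^{(0)}=0$.

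Given $I=[t_-,t_+]\in\mathcal I_n$, we form a list $Q'_1,\dots,Q'_N$ of children of $Q(I)$ such that:

- every child occurs exactly $K$ times;
- consecutive entries intersect;
- $w^{(n)}_{t_-}\in Q_1'$ and $w^{(n)}_{t_+}\in Q_N'$.

To obtain it, order the children along a snake through the grid of their centres. Walk from the first child containing $w^{(n)}_{t_-}$ to the beginning of the snake, then to its end, then back to the first child containing $w^{(n)}_{t_+}$. Every child is met between one and three times. Repeat entries in place until each occurs $K$ times.

Split $I$ into consecutive intervals $I_1,\dots,I_N$, where $I_k$ carries the chain $(\mathbf Q(I),Q_k')$ and has length $\int L_{I_k}$. This is possible because (2.4) gives
$$L_I=\sum_{k=1}^NL_{I_k}.\tag{2.5}$$
Let $w^{(n+1)}$ agree with $w^{(n)}$ at $t_\pm$. At the common endpoint of $I_k$ and $I_{k+1}$ let it equal the centre of the box $Q_k'\cap Q'_{k+1}$, and interpolate linearly.

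**Lemma 2.2.** *The paths $w^{(n)}$ converge uniformly to a path $w\in C^\alpha$. Every $I\in\mathcal I_n$ satisfies $|I|\lesssim\ell^n$, and the occupation measure of $w$ on $I$ has density $L_I$.*

*Proof.* For $I\in\mathcal I_n$ and $m\ge n$ we have $w^{(m)}(I)\subset Q(I)$. Hence the paths converge uniformly, and $w(I)\subset Q(I)$. By (2.4) and (2.1),
$$B^{-np}\le(2^dK)^{-n}r_n^{d+\eta}\lesssim|I|\lesssim K^{-n}r_n^d=\ell^n .$$
Two times at distance at most $cB^{-np}$ therefore lie in equal or adjacent intervals of $\mathcal I_n$. Their images are at distance $O(B^{-n})$, so $w\in C^{1/p}$.

Let $\varphi$ be continuous and $J\in\mathcal I_m$. Then
$$\Big|\int_J\varphi(w_t)\,dt-\int\varphi L_J\Big|\le|J|\operatorname{osc}_{Q(J)}\varphi .$$
Sum over $J\subset I$, use (2.5), and let $m\to\infty$. ∎

## 3. Regularizing properties

Both Theorem 1.1(1) and the positive part of Corollary 1.2 follow from one criterion.

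**Proposition 3.1.** *Let $w$ be a continuous path and $N\geq 2$. Let $\mathcal I_n$ be partitions of $[0,1]$ into $N^n$ nondegenerate intervals, each the union of $N$ intervals of $\mathcal I_{n+1}$. Suppose there are $\ell,\lambda\in(0,1)$ and $\gamma\in(1/2,1]$ such that every $I\in\mathcal I_n$ satisfies $|I|\lesssim\ell^n$, and the occupation measure of $w$ on $I$ has a density $L_I$ with*
$$\|L_I\|_X\lesssim N^{-\gamma n},\tag{3.1}$$
$$\|L_I-L_I(\cdot-h)\|_X\lesssim(\lambda/N)^n\qquad\text{for }|h|\le\ell^n.\tag{3.2}$$
*Then $w$ regularizes $\mathcal C^\beta$ and (1.2) holds.*

*Proof of Theorem 1.1(1).* We check the hypotheses for the path of Section 2. Lemma 2.1 and $\sigma\le1$ give
$$\|L_I\|_X\lesssim(n+1)K^{-n}r_n^{d-\sigma}\le(n+1)(KB^{d-1})^{-n}.$$
Since $d\ge2$, we have $(KB^{d-1})^2\ge2^{d+1}KB^d\ge2N$. So (3.1) holds for some $\gamma>1/2$.

Next let $|h|\le\ell^n$. We use (1.4), Lemma 2.1 and $0<\eta+\beta<1$ to get
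$$\|L_I-L_I(\cdot-h)\|_X\lesssim(n+1)^2K^{-n}\big(r_n^{d-2}\ell^n+r_n^{d-1}\ell^{n(\eta+\beta)}\big).$$
We have $N^nK^{-n}\le2^{dn}r_n^{-d}$. Moreover, $d\ge2$ gives $r_n^{-2}\ell^n\le K^{-n}$, and (2.1) gives $r_n^{-1}\ell^{n(\eta+\beta)}\le K^{-n}$. Therefore
$$N^n\|L_I-L_I(\cdot-h)\|_X\lesssim(n+1)^22^{dn}K^{-n}=(n+1)^22^{-n},$$
which yields (3.2). ∎

*Proof of Corollary 1.2.* The Hilbert curve is $1/d$-Hölder. It maps Lebesgue measure on each interval $[k2^{-dn},(k+1)2^{-dn}]$ to Lebesgue measure on a dyadic cube $Q$ of side $r=2^{-n}$ (see [14]).

Take $N=2^d$ and $\ell=2^{-d}$. We have $\|P_j\mathbf 1_Q\|_{L^1}\lesssim r^{d-1}\min\{r,2^{-j}\}$. For $\beta>1/d$ this gives $\|\mathbf 1_Q\|_X\lesssim r^{d-\sigma}$, which is (3.1) with $\gamma=1-\sigma/d$. By (1.4), the left side of (3.2) is $O(r^{d-1+d\beta})$, so we may take $\lambda=2^{1-d\beta}$.

The assertion for $\beta<1/d$ is a case of Theorem 1.1(2). ∎

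### 3.1. Preliminaries

Assume the hypotheses of Proposition 3.1. Let $\omega:[0,1]\to[0,1]$ be the increasing homeomorphism whose increment on every $I\in\mathcal I_n$ is $N^{-n}$.

**Lemma 3.2.** *Let $\theta$ be $M$-Lipschitz, and let $\mu^\theta_J$ be the occupation measure of $w+\theta$ on $J$. Then*
$$\|\mu^\theta_{[t',t]}\|_X\lesssim(1+M)(\omega_t-\omega_{t'})^\gamma\qquad\text{for all }t'<t.$$

*Proof.* Write $t_J$ for the left endpoint of $J$. For $I\in\mathcal I_n$ and $m\ge n$, put
$$\nu_m=\sum_{J\in\mathcal I_m,\ J\subset I}L_J(\cdot-\theta_{t_J}).$$
These measures converge weakly to $\mu_I^\theta$. In passing from $\nu_m$ to $\nu_{m+1}$, each of the $N^{m+1-n}$ densities of generation $m+1$ is translated by $O(M\ell^{m+1})$. Splitting this translation into $O(1+M)$ steps and using (3.2), we get
$$\|\nu_{m+1}-\nu_m\|_X\lesssim(1+M)N^{-n}\lambda^{m+1}.$$
Together with (3.1), this gives $\|\mu^\theta_I\|_X\lesssim(1+M)N^{-\gamma n}$.

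Up to a countable set, $[t',t]$ is the union of the maximal intervals of $\bigcup_n\mathcal I_n$ that it contains. At most $2N$ of these belong to any one generation $n$, and only generations with $N^{-n}\le\omega_t-\omega_{t'}$ occur. Summing the geometric series finishes the proof. ∎

### 3.2. Proof of Proposition 3.1

*Step 1: a stability estimate.* Let $x-w$ and $\tilde x-w$ be $M$-Lipschitz, and put $v=x-\tilde x$. Let $g$ be a smooth vector field with bounded derivatives and $\|g\|_{\mathcal C^\beta}\le M$. We claim that
$$\|v\|_\infty\le C_M\big(|v_0|+\|\dot v-g(x)+g(\tilde x)\|_{L^1(0,1)}\big).\tag{3.3}$$

We have $g(x_t)-g(\tilde x_t)=\dot A_tv_t$, where
$$A_t=\int_0^t\!\!\int_0^1\nabla g\big(ax_r+(1-a)\tilde x_r\big)\,da\,dr .$$
Let $[\,\cdot\,]$ denote the $\gamma$-Hölder seminorm in the time variable $\omega_t$. Each path $ax+(1-a)\tilde x$ is an $M$-Lipschitz perturbation of $w$. So (1.3) and Lemma 3.2 give $[A]\le C_M$.

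Let $U$ solve $\dot U=\dot AU$. Then $[U]$ is finite, because $U$ is Lipschitz and $t-t'=\|\mu^0_{[t',t]}\|_{L^1}\lesssim(\omega_t-\omega_{t'})^\gamma$. Since $\gamma>1/2$, Young's inequality [15] applies:
$$\big|U_t-U_{t'}-(A_t-A_{t'})U_{t'}\big|\le C_\gamma[A][U]\,(\omega_t-\omega_{t'})^{2\gamma}.$$
On an interval starting at $t'$ on which $\omega$ increases by $\Delta$, it follows that
$$[U]\le[A]\big(\|U\|_\infty+C_\gamma[U]\Delta^\gamma\big),\qquad\|U\|_\infty\le|U_{t'}|+[U]\Delta^\gamma .$$
If $\Delta$ is small in terms of $M$, then $\|U\|_\infty\le2|U_{t'}|$ on that interval. Iterating, the forward propagator of $\dot U=\dot AU$ is bounded by a constant $C_M$. Duhamel's formula now gives (3.3).

*Step 2: existence and uniqueness.* Put $M=\|b\|_{\mathcal C^\beta}+\|f\|_\infty$, and let $b_\varepsilon$ be mollifications of $b$. Let $q'$ be the exponent conjugate to $q$. By Lemma 3.2 and (1.3), whenever $x-w$ is $M$-Lipschitz,
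$$\|(b_\varepsilon-b)(x)\|_{L^1(0,1)}\le C_M\|b_\varepsilon-b\|_{L^{q'}(x([0,1]))}.\tag{3.4}$$
This tends to zero, uniformly over such paths $x$ with $x_0$ bounded. Apply (3.3) to two solutions with $g=b_\varepsilon$, and let $\varepsilon\to0$. This proves (1.2), and hence uniqueness.

For existence, let $x^\varepsilon$ solve (1.1) with drift $b_\varepsilon$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path $x$ with $x-w$ being $M$-Lipschitz. By (3.4) we may replace both $b_\varepsilon(x^\varepsilon)$ and $b(x)$ by a fixed smooth $b_{\varepsilon'}$ evaluated along the same paths, with arbitrarily small error in $L^1$. Hence $b_\varepsilon(x^\varepsilon)\to b(x)$ in $L^1$, and $x$ solves (1.1). ∎

## 4. Non-uniqueness

Throughout this section $p<p_*$. This inequality is preserved if $\beta$ is increased slightly, so we may assume $\beta>0$. The main ingredient is the following statement about stretching at one scale.

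**Proposition 4.1.** *Let $y\in C^\alpha([0,1];\mathbb R^d)$. There is $L>0$ such that the following holds for all sufficiently small $s$ and every interval $I\subset[0,1]$ of length $s$. There are a frequency $\xi\in[s^{-4/\beta},s^{-L}]$, a smooth path $\theta$, and a real function $g$ with Fourier support in $\{\xi/2\le|k|\le2\xi\}$, such that*
$$\|g\|_\infty\le s\,\xi^{-\beta},\qquad\|\theta\|_{C^1}\le s^3,\qquad\Big|\int_I\nabla g(y_t+\theta_t)\,dt\Big|\ge s^{-2}.$$

We first deduce Theorem 1.1(2), and prove the proposition in Section 4.3.

### 4.1. Preliminaries

An autonomous drift also acts outside the time interval for which it was designed. The next lemma shows that a small perturbation prevents these other visits from undoing the stretching. Its proof uses the method of conditional expectations [1].

**Lemma 4.2.** *Let $\tau,h>0$, and let $\rho$ be a probability density supported in $\{|u|\le h\}$. Let $G$ be continuous, with $|G|\le1/\tau$ and*
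$$\Big|\int G(x+\lambda u)\rho(u)\,du\Big|\le1\qquad\text{for all }x\in\mathbb R^d,\ \lambda\in[\tfrac12,1].\tag{4.1}$$
*Let $y$ be a continuous path on $J=[t_-,t_+]\subset[0,1]$. Then there is a smooth path $\vartheta$, compactly supported in the interior of $J$, with $|\dot\vartheta|\lesssim h/\tau$ and*
$$\int_t^{t_+}G(y_r+\vartheta_r)\,dr\ge-10\qquad\text{for all }t\in J.$$

*Proof.* If $|J|<2\tau$, take $\vartheta=0$. Otherwise put $n=\lfloor|J|/\tau\rfloor-1$ and $t_k=t_+-k\tau$. Let $\chi\in C_c^\infty((-1,1))$ be nonnegative, with integer translates summing to one. Set
$$\vartheta_t=\sum_{k=1}^nu_k\,\chi\big((t-t_k)/\tau\big),$$
where the $u_k$ are independent with density $\rho$. For $t\in[t_n,t_1]$, the value $\vartheta_t$ is a convex combination of at most two consecutive $u_k$. One weight is at least $1/2$, so $|\mathbb E\,G(y_t+\vartheta_t)|\le1$ by (4.1).

For $0\le k\le n$, let $Y_k$ be the conditional expectation of $\int_JG(y+\vartheta)$ given $u_1,\dots,u_k$. On $[t_k,t_+]$ the path $\vartheta$ is determined by these variables. Before time $t_{k+1}$ it is independent of them. The intervals $[t_{k+1},t_k]$ and $[t_-,t_n]$ have total length at most $3\tau$. Hence
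$$\Big|Y_k-\int_{t_k}^{t_+}G(y+\vartheta)\Big|\le4 .$$
Choose $u_1,u_2,\dots$ successively so that $Y_k\ge Y_{k-1}$. Since $Y_0\ge-4$, each integral $\int_{t_k}^{t_+}G(y+\vartheta)$ is at least $-8$. Every $t\in J$ lies within $2\tau$ of some $t_k$, and the claim follows. ∎

### 4.2. Proof of Theorem 1.1(2)

Fix $\kappa\in(0,1)$. We construct $b$ and $f$ with $\|b\|_{\mathcal C^\beta}+\|f\|_\infty\le3\kappa$.

*Step 1: separating the scales.* Choose $t_0<1$ maximizing $|w_{t_0}-w_1|$. Let $\nu$ be the unit vector in the direction of $w_1-w_{t_0}$, or any unit vector if $w$ is constant. Then $(w_t-w_{t_0})\cdot\nu\ge0$ for all $t$. Consequently the path
$$y_t=w_{t_0+t}-w_{t_0}+\kappa t\nu$$
satisfies $\kappa t\le|y_t|\le Ct^\alpha$ on $[0,1-t_0]$. We extend $y$ to $[0,1]$ by a constant.

Take $s_1>0$ sufficiently small in terms of all the data, and define
$$s_{n+1}=s_n^{9/\alpha^2},\qquad T_n=s_n^{\alpha/3},\qquad I_n=[s_n,2s_n],\qquad W_n=[T_{n+1},T_n].$$
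Note that $T_{n+1}=s_n^{3/\alpha}$. Let $\chi_n$ be a smooth cutoff equal to one on $\{s_n^2\le|x|\le s_n^{\alpha/2}\}$ and supported in $\{s_n^2/2\le|x|\le2s_n^{\alpha/2}\}$, with $|\nabla^k\chi_n|\le C_ks_n^{-2k}$.

If $0<t\le T_1$ and $|x-y_t|\le\kappa t/2$, then $\kappa t/2\le|x|\le Ct^\alpha$. For such $t$ and $x$, therefore,
$$\chi_n=1\text{ near }x\ \text{ if }t\in I_n,\qquad\chi_n=0\text{ near }x\ \text{ if }t\notin(T_{n+1},T_n).\tag{4.2}$$

*Step 2: the drift and the first solution.* Proposition 4.1 on $I_n$ provides $\xi_n,\theta_n,g_n$. The vector $V_n=\int_{I_n}\nabla g_n(y+\theta_n)$ has length at least $s_n^{-2}$. The unit vectors $e$ with $|e\cdot V_n|<s_n|V_n|$ form a set of measure $O(s_n)$, and $\sum_n s_n$ is small. So we can fix one unit vector $e$ outside all these sets. After changing the sign of $g_n$ if necessary, $e\cdot V_n\ge1/s_n$ for every $n$.

Set
$$b_n=\chi_ng_n,\qquad G_n=\partial_eb_n,\qquad b=e\sum_nb_n .$$
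Since $\xi_n\ge s_n^{-4}$, we have $\|\nabla^kb_n\|_\infty\lesssim s_n\xi_n^{k-\beta}$ for $k\le2$. Thus $\|b\|_{\mathcal C^\beta}\lesssim\sum_n s_n$, which is at most $\kappa/2$ for small $s_1$.

Multiply $\theta_n$ by a cutoff equal to one on $I_n$ and supported in $(s_n/2,3s_n)$, and keep the same name for the product. Then $|\dot\theta_n|\lesssim s_n^2$. By (4.2),
$$\int_{I_n}G_n(y+\theta_n)\ge1/s_n .$$
Let $t_n'\in I_n$ maximize $t\mapsto\int_{s_n}^tG_n(y+\theta_n)$. Then the integral over $[t,t_n']$ is nonnegative for all $t\in[s_n,t_n']$, and it is at least $1/s_n$ for $t=s_n$.

We apply Lemma 4.2 to $G_n$ and the path $y+\theta_n$ on the two intervals $[T_{n+1},s_n]$ and $[t_n',T_n]$. We take
$$\tau=\xi_n^{\beta-1},\qquad h=\xi_n^{\beta/2-1},$$
and let $\rho$ be a standard mollifier at scale $h$. Then $|G_n|\le1/\tau$, $h\le s_n^2$ and $h/\tau\le s_n^2$.

To check (4.1), write $g_n=\Delta^k(\Delta^{-k}g_n)$, where $\|\Delta^{-k}g_n\|_\infty\le C_k\xi_n^{-2k}$. Integrating by parts in $u$ bounds the left side of (4.1) by
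$$C_k\xi_n^{-2k}h^{-2k-1}\le C_k\xi_n^{1-k\beta}.$$
This is at most one for a fixed $k>1/\beta$ and small $s_1$.

Let $\Theta_n$ be the sum of $\theta_n$ and the two paths given by the lemma. It is supported in the interior of $W_n$, and $|\dot\Theta_n|\lesssim s_n^2$. Hence $\Theta=\sum_n\Theta_n$ belongs to $C^1([0,T_1])$, with $\Theta_0=0$ and $|\dot\Theta|\le\kappa/4$. The path $z=y+\Theta$ satisfies
$$\int_t^{T_n}G_n(z)\ge-20\quad\text{for }t\in W_n,\qquad\int_{W_n}G_n(z)\ge\frac1{s_n}-20.\tag{4.3}$$
Define
$$f_{t_0+t}=\kappa\nu+\dot\Theta_t-b(z_t),\qquad t\in[0,T_1],$$
and extend $f$ to $[0,1]$ by constants. Then $f$ is continuous and $|f|\le2\kappa$. The path $t\mapsto z_{t-t_0}$ solves the equation on $[t_0,t_0+T_1]$, starting from the origin.

*Step 3: the second solution.* Put $\varepsilon_n=s_n^{2L+4/\alpha}$, so that $\varepsilon_n\xi_n^2\le s_n$ and $\varepsilon_n\le s_nT_{n+1}$. Starting from $v_{T_1}=\varepsilon_1$, solve the scalar equation
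$$\dot v_t=b_n(z_t+v_te)-b_n(z_t),\qquad t\in W_n,$$
backwards in time, successively for $n=1,2,\dots$. Each $b_n$ is smooth and zero is a solution, so $v$ stays positive.

Suppose that $v_{T_n}\le\varepsilon_n$. As long as $v\le\exp(22)\,\varepsilon_n$, we have
$$\Big|\frac d{dt}\log v_t-G_n(z_t)\Big|\le\|\nabla^2b_n\|_\infty\,v_t\le1 .$$
By (4.3) and a continuity argument, $v\le\exp(21)\,\varepsilon_n$ on all of $W_n$, and
$$v_{T_{n+1}}\le\exp(21-1/s_n)\,\varepsilon_n\le\varepsilon_{n+1}.$$
By induction these bounds hold for every $n$. In particular $0<v_t\le\kappa t/4$ on $(0,T_1]$.

By (4.2), for $t\in W_n$ we have $b=b_ne$ at both $z_t$ and $z_t+v_te$. Hence $t\mapsto z_{t-t_0}+v_{t-t_0}e$ is a second solution on $[t_0,t_0+T_1]$ starting from the origin. By Peano's theorem, we can extend both solutions forwards to time $1$, and precede them by a common solution on $[0,t_0]$. ∎

### 4.3. Proof of Proposition 4.1

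Since $p<p_*$, we can fix $\epsilon\in(0,\sigma/4)$ so that
$$1+\epsilon<\alpha d\qquad\text{or}\qquad p+8\epsilon\le d+1/d-\beta.\tag{4.4}$$
Put $m=\max\{7/\epsilon,4/\beta^2\}$. Implicit constants may depend on $d,\alpha,\beta,\epsilon$ and $\|y\|_{C^\alpha}$. The proposition reduces to the following lemma.

**Lemma 4.3.** *There is $L'$ such that the following holds for all small $s$ and every interval $I\subset[0,1]$ of length $s$. There are $\delta\in[s^{L'},s^m]$, a smooth path $\theta$ and $\Psi\in C_c^\infty(\mathbb R^d)$ with*
$$\|\theta\|_{C^1}\lesssim\delta^\epsilon,\qquad\|\nabla^k\Psi\|_\infty\lesssim\delta^{1-k}\ \ (k\le2),\qquad\Big|\int_I\nabla\Psi(y_t+\theta_t)\,dt\Big|\ge\delta^{\sigma-\epsilon}.$$

Assume the lemma for the moment. Its bounds give
$$\|\nabla P_j\Psi\|_\infty\lesssim\min\{2^j\delta,(2^j\delta)^{-1}\},\qquad\|P_j\Psi\|_\infty\lesssim\min\{\delta,2^{-j}\}\le\delta^\sigma2^{-j\beta}.$$
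The blocks with $2^j\notin[\delta^{-\beta},\delta^{-2}]$ thus contribute $O(\delta^\sigma)$ to the integral. So some $\xi=2^j\in[\delta^{-\beta},\delta^{-2}]$ satisfies
$$\Big|\int_I\nabla P_j\Psi(y+\theta)\Big|\gtrsim\frac{\delta^{\sigma-\epsilon}}{\log(1/\delta)}.$$
Take $g=cs\,\delta^{-\sigma}P_j\Psi$ with $c$ small. Since $\delta^\epsilon\le s^7$ and $\delta^\beta\le s^{4/\beta}$, all assertions of Proposition 4.1 follow with $L=2L'$.

*Proof of Lemma 4.3.* Write $I=[t_-,t_+]$. Let $U_r(J)$ be the open $r$-neighbourhood of $y(J)$, and let $\pi_i$ be the orthogonal projection along the coordinate vector $e_i$. For $r\le s/20$, define
$$a_r(t)=\sum_{i=1}^d\big|\pi_iU_r([t,t+r])\big|,\qquad I^r=[t_-+2r,\ t_+-3r],\qquad\Omega(r)=\int_{I^r}a_r(t)\,dt,$$
where the projections are measured in dimension $d-1$. By Hölder continuity and $d\ge2$,
$$s\,r^{d-1}\lesssim\Omega(r)\lesssim s\,r^{\alpha}.$$

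Fix $M$ with $M^\alpha\ge8$, and put $R_k=s^{2dm/\epsilon}M^{-k}$. If $\Omega(R_j)<4\Omega(R_{j+1})$ for all $j<k$, then $4^{-k}R_0^{d-1}\lesssim8^{-k}$, and so $k\lesssim\log(1/s)$. Hence there are a constant $L'$ and a scale $R$ with
$$Ms^{L'}\le R\le s^{2dm/\epsilon},\qquad\Omega(R)\ge4\,\Omega(R/M).\tag{4.5}$$
We distinguish two cases according to the size of the closed set
$$\mathcal T=\big\{t\in I^R:\ |U_R([t,t+R])|\le R^{1+\epsilon}\big\}.$$

**Case 1: $|\mathcal T|\ge s/3$.** Here the occupation measure $\mu$ of $y$ on $I$ is concentrated, and we can take $\theta=0$.

Cover $\mathcal T$ by at most $2s/R$ intervals $[t,t+R]$ with $t\in\mathcal T$. The union $E$ of the corresponding sets $U_R([t,t+R])$ has measure at most $2sR^\epsilon$. Let $\phi_r$ be a standard mollifier supported in the ball of radius $r$, and put $R'=R^{\epsilon/(2d)}\le s^m$. Then
$$\int_E\mu*\phi_R\ge s/3,\qquad\int_E\mu*\phi_{R'}\le Cs\,(R')^{-d}|E|\le s/6 .$$
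Since $r\partial_r\phi_r=-\operatorname{div}(x\phi_r)$, there are $\delta\in[R,R']$ and $i$ such that
$$\|\mu*\partial_i(x_i\phi_\delta)\|_{L^1}\gtrsim\frac s{\log(1/R)}.$$
Let $S$ be the sign of the function in this norm, and set $\Psi(x)=\int S(z)\,(z_i-x_i)\,\phi_\delta(z-x)\,dz$. Then $\|\nabla^k\Psi\|_\infty\lesssim\delta^{1-k}$, and $|\int\partial_i\Psi\,d\mu|$ equals the norm above. As $s\ge\delta^\epsilon$ and $\log(1/R)\lesssim\log(1/\delta)$, this is at least $\delta^{2\epsilon}\ge\delta^{\sigma-\epsilon}$.

**Case 2: $|\mathcal T|<s/3$.** We always have $|U_R([t,t+R])|\lesssim R^{\alpha d}$. So the first alternative in (4.4) would give $\mathcal T=I^R$, and the second alternative must hold. Put $\delta=R/M$.

*Step 1: many empty balls.* The Loomis–Whitney inequality [11] states that $|U|^{d-1}\le\prod_i|\pi_iU|$ for open $U\subset\mathbb R^d$. It gives $a_R\ge R^{1-1/d+\epsilon}$ on $I^R\setminus\mathcal T$. Hence
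$$\Omega(R)\gtrsim\delta^{1-1/d+2\epsilon}.$$

For $t\in I^R$, set
$$J_t=[t-\delta,\ t+R+\delta],\qquad Z_t=U_R([t,t+R])\setminus U_\delta(J_t).$$
A line that meets $U_R([t,t+R])$ contains a point whose distance from $y([t,t+R])$ lies in $[\delta,R)$. This point belongs to $Z_t$ unless the line meets $U_\delta([t-\delta,t])$ or $U_\delta([t+R,t+R+\delta])$. Therefore
$$\sum_i|\pi_iZ_t|\ge a_R(t)-a_\delta(t-\delta)-a_\delta(t+R).$$
For $t\in I^R$, both $t-\delta$ and $t+R$ lie in $I^\delta$. By (4.5), the integral of the right side over $I^R$ is thus at least $\Omega(R)/2$. Averaging over the offset, we find an arithmetic progression $(t_k)$ in $I^R$ with step $3R$, and an index $i$, such that
$$\sum_k|\pi_iZ_{t_k}|\gtrsim\delta^{-1/d+2\epsilon}.$$
The intervals $J_{t_k}$ are pairwise disjoint. Let $E_k\subset Z_{t_k}$ be a maximal set whose points have $R$-separated projections under $\pi_i$. Then
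$$\sum_k\#E_k\gtrsim\delta^{1-d-1/d+2\epsilon}.\tag{4.6}$$

*Step 2: separating the balls.* For $c\in[0,\delta^\epsilon]$, put $y^c_t=y_t+cte_i$, and $z^c=z+ct_ke_i$ for $z\in E_k$. On $J_{t_k}$ we have $c|t-t_k|\le\delta/2$. The definition of $Z_{t_k}$ and Hölder continuity therefore give, for each $z\in E_k$,
$$|y^c_t-z^c|\ge\delta/2\quad\text{for }t\in J_{t_k},\qquad\big|\{t\in[t_k,t_k+R]:|y_t^c-z^c|\le2R\}\big|\gtrsim\delta^p.\tag{4.7}$$

Say that two distinct points $z,z'$ of the disjoint union of the $E_k$ *collide* if $|z^c-(z')^c|\le6R$. Choose $c$ uniformly at random. Given $z\in E_k$ and $k'$, only $O(1)$ points of $E_{k'}$ have projection within $6R$ of $\pi_iz$. If $k'\ne k$, each of these collides with $z$ with probability at most $4\delta^{-\epsilon}/|k-k'|$.

Hence, for some $c$, the collision graph has average degree $O(\delta^{-\epsilon}\log(1/\delta))$. A graph with $n$ vertices and average degree $D$ has an independent set of size at least $n/(D+1)$, by Turán's theorem [1]. By (4.6), we obtain subsets $E_k'\subset E_k$ with no collisions among them and
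$$\sum_k\#E_k'\gtrsim\delta^{1-d-1/d+4\epsilon}.\tag{4.8}$$

*Step 3: the test function.* Fix a smooth radial function $\Phi$ supported in $\{|x|<3M\}$ such that
$$\Delta\Phi\ge0\ \text{ for }|x|\ge\tfrac12,\qquad\Delta\Phi\ge1\ \text{ for }\tfrac12\le|x|\le2M .$$
To construct it, prescribe a smooth radial $\Delta\Phi$ with these signs, supported in $\{|x|<3M\}$ and with integral zero. Its Newtonian potential is then compactly supported in the same ball.

Let $0\le\zeta_k\le1$ be smooth, supported in $J_{t_k}$ and equal to one on $[t_k,t_k+R]$, with $|\dot\zeta_k|\le2/\delta$. With independent uniform signs $\varsigma_k$, set
$$\zeta=\sum_k\varsigma_k\zeta_k,\qquad\Psi(x)=\delta\sum_k\varsigma_k\sum_{z\in E_k'}\Phi\Big(\frac{x-z^c}\delta\Big).$$
The summands of $\Psi$ have disjoint supports, so $\|\nabla^j\Psi\|_\infty\le C_j\delta^{1-j}$ for every $j$.

On taking expectations, products of terms with different $k$ vanish. In the remaining terms the integrand is nonnegative, by the first part of (4.7). The second part of (4.7), together with (4.8) and (4.4), gives
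$$\mathbb E\ \delta\int_I\zeta(t)\,\Delta\Psi(y^c_t)\,dt\gtrsim\delta^p\sum_k\#E_k'\gtrsim\delta^{p+1-d-1/d+4\epsilon}\ge\delta^{\sigma-4\epsilon}.$$
We may therefore fix the signs and an index $l$ such that the function
$$F(u)=\int_I\partial_l\Psi\big(y^c_t+u\delta\zeta(t)e_l\big)\,dt$$
satisfies $F'(0)\gtrsim\delta^{\sigma-4\epsilon}$. Also $\|F^{(j)}\|_\infty\le C_j$ for every $j$.

Fix $j>1/\epsilon$. By Taylor's formula and the equivalence of norms on polynomials of degree less than $j$,
$$\delta^\epsilon|F'(0)|\lesssim\sup_{|u|\le\delta^\epsilon}|F(u)|+\delta^{j\epsilon}.$$
Thus $|F(u)|\gtrsim\delta^{\sigma-3\epsilon}$ for some $|u|\le\delta^\epsilon$. For small $s$, the lemma follows with $\theta_t=cte_i+u\delta\zeta(t)e_l$. ∎
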